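\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\HA}{\mathtt{HA}}
\newcommand{\PA}{\mathtt{PA}}
\newcommand{\EHA}{\mathtt{E}\mbox{-}\mathtt{HA}^\omega}
\newcommand{\EPA}{\mathtt{E}\mbox{-}\mathtt{PA}^\omega}
\newcommand{\EM}{\mathtt{EM}}
\newcommand{\AC}{\mathtt{AC}}
\newcommand{\IP}{\mathtt{IP}}
\newcommand{\IR}{\mathtt{IR}}
\newcommand{\Eq}{\mathtt{Eq}}
\newcommand{\Val}{\mathtt{Val}}
\newcommand{\Nat}{\mathtt{N}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\State}{\mathtt{S}}
\newcommand{\True}{\mathtt{True}}
\newcommand{\False}{\mathtt{False}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TC}{\mathcal{T}_{\mathrm{Class}}}
\newcommand{\TA}{\mathcal{T}_{\mathrm{Assert}}}
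\newcommand{\Add}{\mathrm{Add}}
\newcommand{\ifn}{\mathtt{if}}
\newcommand{\efq}{\mathtt{efq}}
\newcommand{\assert}{\mathtt{assert}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\down}{\mathtt{down}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\then}{\triangleright}
\newcommand{\VA}{\Vvdash^{\mathsf a}}

\begin{document}

\title[Completeness of Interactive Realizability]{Completeness Theorems for Interactive Learning-Based Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschieri and Berardi proved that every theorem of $\HA+\EM_1$ has an interactive learning-based realizer. We determine exactly which sentences have one. A sentence of Arithmetic, of first order or in all finite types, is realizable if and only if it is provable in $\HA^\omega+\EM_1$ from Choice, Independence of Premise and the valid equations of G\"odel's system $\T$. The literal converse of their Adequacy Theorem is false, even if we add to $\HA+\EM_1$ all true $\Pi^0_1$-sentences and first order Independence of Premise. It becomes true, modulo the true $\Pi^0_1$-sentences, if we add to the term calculus one constant, which lets a program abort when it is not shown a counterexample. Neither completeness theorem restricts the use of implication.
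\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HA$ and $\PA$ are Heyting and Peano Arithmetic, $\EM_1$ is Excluded Middle for $\Sigma^0_1$-formulas, and $\Pi$ is the set of all true $\Pi^0_1$-sentences. We write $\HA^\omega$ for Heyting Arithmetic in all finite types, without extensionality, and $\AC$, $\IP$ for the schemes of Choice and of Independence of Premise in all finite types.

In \cite{AB}, Aschieri and Berardi interpret proofs as programs which run against a finite state of knowledge, and which return new knowledge whenever one of their atomic claims turns out to be false. Their Adequacy Theorem says that each theorem of $\HA+\EM_1$ is realized by such a program. It leaves open what else is realized. A program which never learns anything realizes each sentence of $\Pi$, so the best converse one could hope for is: \emph{an arithmetical sentence is realizable if and only if it is provable in $\HA+\EM_1+\Pi$}. We settle this question with three results.

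\begin{enumerate}[(1)]
\item A sentence is realizable in the sense of \cite{AB} if and only if it is provable in
\[\HA^\omega+\EM_1+\AC+\IP+\Eq,\]
where $\Eq$ is the set of equations of system $\T$ whose closed instances are all true (Theorem \ref{completeness}). The theorem covers all finite types, and it has a version for sentences which mention oracles.
\item Some realizable arithmetical sentence is not provable in $\HA+\EM_1+\Pi$, even using first order Independence of Premise (Theorem \ref{counter}).
\item If we add one constant $\assert$ to the term calculus, then an arithmetical sentence is realizable if and only if it is provable in $\HA+\EM_1+\Pi$ (Theorem \ref{second}). The terms extracted from proofs remain those of \cite{AB}.
\end{enumerate}

\textit{Adequacy for stronger systems.} Variants of Interactive Realizability are known to be adequate for Peano Arithmetic with Skolem axioms \cite{APA} and for second order Heyting Arithmetic with $\EM_1$ \cite{AHAS}. Aschieri and Berardi \cite{ABF} analyze the notion as modified realizability composed with a Friedman translation, and Berger and Oliva \cite{BO} derive its soundness from a general framework. To our knowledge, no axiomatization of the realizable sentences has been given.

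\textit{Completeness through games.} The closest earlier result is by Aschieri \cite{AThesis}: if general recursion is added to the calculus, realizers correspond to recursive winning strategies in 1-backtracking games. Berardi and Yamagata \cite{BY} match these strategies with proofs in an infinitary sequent calculus. Both results concern formulas without implication. Berardi and Tatsuta \cite{BT} treat implication, using other games and an infinitary calculus. We keep the terminating realizers of \cite{AB}, we allow all formulas, and we obtain finite proofs. Implication is where the difficulty lies. Without it, ``$t$ realizes $A$'' is a $\Pi^0_1$-statement. With it, the definition quantifies over realizers of the premise, to any depth.

\textit{Modified realizability.} Troelstra \cite[\S 3.4]{Troelstra} characterizes \emph{provable} modified realizability by $\AC$ and $\IP$, and we use his normal form for formulas. Our hypothesis is only that a term \emph{is} a realizer. Moreover, the term has to work only on arguments definable in $\T$, and a strategy may beat all opponents of a limited class while defending a false formula \cite{Coquand}. We show that in the present semantics a single valid equation always suffices to recover a proof.

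\textit{Skolem functions and forcing.} Aschieri and Zorzi \cite{AZ} build realizers and refuters of a formula out of Skolem functions, and deduce with classical logic that realizability implies truth. Our terms $j_B,k_B$ are a variant of theirs. In higher types the Skolem functions need not exist, and we replace them by forcing with finite approximations, as Avigad \cite{Avigad} does at first order. For result (3) we need the intuitionistic form of this forcing, due to Goodman \cite{Goodman} and Beeson \cite{Beeson}. Total realizers are a known obstacle to their method (see \cite{Frittaion}), and the constant $\assert$ removes it. The idea of deriving completeness from tests against counter-proofs comes from Girard's ludics (see \cite{BasTer}), and our simultaneous definition of arguments and tests follows the pattern of \cite{BS}.

\textit{Why add true equations?} They cannot be avoided. The set of realizable arithmetical sentences is $\Sigma^0_2$-complete (Corollary \ref{sigma}), so it is not the set of arithmetical theorems of any recursively axiomatized theory.

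\textit{Plan of the Paper.} In \S\ref{calculus} we recall the term calculus and we separate the part of a term which computes witnesses from the part which learns. In \S\ref{axiomatization} we extend the Adequacy Theorem and prove its converse. In \S\ref{failure} we give the counterexample, and in \S\ref{assertions} the semantics complete for $\HA+\EM_1+\Pi$. In \S\ref{conclusion} we list some remaining questions.

\section{The Term Calculus}\label{calculus}

G\"odel's system $\T$ has ground types $\Nat,\Bool$, product and arrow types, and in each type a conditional $\ifn$ and a recursor $R$, with $Ruv0=u$ and $Ruv(n+1)=vn(Ruvn)$. We write $\pi_0,\pi_1$ for the projections of a pair, $p_0,p_1,p_2$ for those of a triple, and $\neg_\Bool,\wedge_\Bool,\vee_\Bool,\Rightarrow_\Bool$ for the boolean operations. The first definition recalls what we need from \cite{AB}.

\begin{defi}[States and the System $\TC$]\hfill
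\begin{enumerate}[(1)]
\item A \emph{predicate} is a closed normal term $P:\Nat^{k+1}\to\Bool$ of $\T$. An \emph{atom} is a triple $\langle P,\vec n,m\rangle$ with $P\vec nm=\True$. A \emph{state} is a finite set of atoms with at most one atom for each $P,\vec n$.
\item $\TC$ extends $\T$ with a ground type $\State$ of states and with constants
\[\emptyset:\State,\qquad \Cup:\State\to\State\to\State,\qquad \Add_P:\Nat^{k+1}\to\State,\]
together with the \emph{oracles} $X_P:\Nat^k\to\Bool$ and $\Phi_P:\Nat^k\to\Nat$.
\item For a state $S$, the \emph{value} $\den t_S$ of a term is its denotation in the full set-theoretic type structure, with the new constants interpreted as follows. $U\Cup V$ is $U\cup V$ without the atoms of $V$ conflicting with $U$. If $S$ contains an atom $\langle P,\vec n,m\rangle$, then $X_P\vec n=\True$ and $\Phi_P\vec n=m$; otherwise they are $\False$ and $0$. Finally, $\Add_P\vec nm$ is $\{\langle P,\vec n,m\rangle\}$ if $P\vec nm=\True$ and $X_P\vec n=\False$, and is $\emptyset$ otherwise.
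\end{enumerate}
\end{defi}

Our terms are those called ``of state $\emptyset$'' in \cite{AB}, which are the terms admitted there as realizers. For closed $t$ of ground type, $\den t_S$ is the normal form of the approximation of $t$ at $S$. Note that $U\Cup V=\emptyset$ if and only if $U=V=\emptyset$. We write $d$ for the \emph{dummy} term of any type, built from $0,\False,\emptyset$ by pairing and vacuous abstraction.

No constant of $\TC$ computes a number or a boolean from a state. The next lemma draws the consequences of this fact.

\begin{defi}[Pure and Separated Terms]
A type is \emph{pure} if $\State$ does not occur in it; $\sigma,\tau$ always denote pure types. A term is \emph{pure} if all its subterms have pure types. The \emph{evidence types} are
\[\varepsilon::=\State\mid\varepsilon\times\varepsilon\mid\varepsilon\to\varepsilon\mid\sigma\to\varepsilon.\]
Let $x$ range over variables of pure type, $\xi$ over variables of evidence type, and $a$ over pure terms. The \emph{separated terms} are the well-typed terms generated by
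\begin{align*}
M::={}&\xi\mid\emptyset\mid M\Cup M\mid\Add_Pa_1\ldots a_{k+1}\mid\lambda\xi.M\mid MM\mid\lambda x.M\mid Ma\\
&\mid\langle M,M\rangle\mid\pi_iM\mid\ifn\,a\,M\,M\mid R\,M\,M\,a.
\end{align*}
\end{defi}

\begin{lem}[Separation]\label{separation}
Let $t$ be a closed term of $\TC$.
\begin{enumerate}[\em(1)]
\item If $t$ has pure type, some closed pure term has the same value as $t$ in all states.
\item If $t:\varepsilon\to\sigma$, then $\den t_S$ is a constant function for each $S$.
\item If $t$ has evidence type, some closed separated term has the same value as $t$ in all states.
\end{enumerate}
\end{lem}

\begin{proof}
To each type $\rho$ we associate a pure type $\rho^\w$, by replacing $\State$ with $\Bool$, and an evidence type $\rho^\e$. We put $\iota^\e=\State$ for ground $\iota$, and
\[(\rho_1\times\rho_2)^\e=\rho_1^\e\times\rho_2^\e,\qquad(\rho_1\to\rho_2)^\e=\rho_1^\w\to\rho_1^\e\to\rho_2^\e.\]
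To $t:\rho$ we associate a pure term $t^\w:\rho^\w$, by changing the types and replacing $\emptyset,\Cup,\Add_P$ with dummies. We also define a separated term $t^\e:\rho^\e$. Each variable $v$ has two copies $v^\w,v^\e$, the translation commutes with pairs and projections, and
\begin{align*}
(tu)^\e&=t^\e u^\w u^\e, & \Cup^\e&=\lambda x\xi y\eta.\,\xi\Cup\eta,\\
(\lambda v.t)^\e&=\lambda v^\w\lambda v^\e.t^\e, & \Add_P^\e&=\lambda x_1\xi_1\ldots x_{k+1}\xi_{k+1}.\,\Add_Px_1\ldots x_{k+1},\\
\ifn^\e&=\lambda x\xi y\eta z\zeta.\,\ifn\,x\,\eta\,\zeta, & R^\e&=\lambda x\xi y\eta z\zeta.\,R\,\xi\,(\lambda m.\,\eta\,m\,\emptyset\,(Rxym))\,z.
\end{align*}
The other constants are sent to dummies.

Define a relation $u\sim(a,b)$ between elements of types $\rho,\rho^\w,\rho^\e$. At $\Nat$ and $\Bool$ it means $u=a$, and at $\State$ it means $u=b$. At products it is defined componentwise. At arrows it means that $u'\sim(a',b')$ implies $uu'\sim(aa',ba'b')$. By induction on the type,
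\begin{equation}\label{pure}
\mbox{at a pure type, } u\sim(a,b)\mbox{ if and only if }u=a.
\end{equation}
Each constant is related to its two translations: use \eqref{pure} for the pure constants, induction on the last argument for $R$, and inspection for the others. By induction on terms, $\den t_S\sim(\den{t^\w}_S,\den{t^\e}_S)$ under related assignments. With \eqref{pure}, this proves (1).

Next we define closed separated terms $\up:\varepsilon^\e\to\varepsilon$ and $\down:\varepsilon\to\varepsilon^\e$. They are identities at $\State$ and act componentwise at products. At $\sigma\to\varepsilon$ and at $\varepsilon\to\varepsilon'$ they are, respectively,
\begin{align*}
\up\,f&=\lambda x.\,\up(f\,x\,d), &\down\,g&=\lambda x\lambda\xi.\,\down(gx),\\
\up\,f&=\lambda\xi.\,\up(f\,d\,(\down\,\xi)), &\down\,g&=\lambda x\lambda\xi.\,\down(g(\up\,\xi)).
\end{align*}
We claim that at evidence types $u\sim(a,\down\,u)$ for all $a$, and that $u\sim(a,b)$ implies $u=\up\,b$. We argue by simultaneous induction. Consider the type $\varepsilon\to\varepsilon'$. If $u'\sim(a',b')$, then $u'=\up\,b'$, so $(\down\,u)a'b'=\down(uu')$, and the first claim follows. If $u\sim(a,b)$, then from $u'\sim(d,\down\,u')$ we get $uu'=\up(b\,d\,(\down\,u'))$ for all $u'$, which is the second claim. At $\sigma\to\varepsilon$ use \eqref{pure} for the argument. The other cases are immediate.

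Now (3) holds with the term $\up\,t^\e$. For (2), we have $u\sim(d,\down\,u)$ for all $u$ of type $\varepsilon$, hence $\den t_Su=\den{t^\w d}_S$ by \eqref{pure}.
\end{proof}

Realizability will only ask whether a state is empty, so we may collapse states to booleans. We reserve a variable $\star:\State$, standing for some non-empty state. The \emph{collapse} $t^\circ$ of $t$ is the pure term obtained by replacing $\State$ with $\Bool$, $\emptyset$ with $\False$, $\star$ with $\True$, $\Cup$ with $\vee_\Bool$, and $\Add_P$ with $\lambda\vec xy.\,P\vec xy\wedge_\Bool\neg_\Bool X_P\vec x$. We use the same notation for types.

\begin{lem}\label{collapse}
Let $t:\State$ have no free variable other than $\star$, and assign a non-empty state to $\star$. Then $\den{t^\circ}_S=\True$ if and only if $\den t_S\ne\emptyset$.
\end{lem}

\begin{proof}
Take the logical relation which is equality at $\Nat,\Bool$, and relates $\emptyset$ to $\False$ and all other states to $\True$. It relates $\star$ and each constant to its collapse, and therefore $t$ to $t^\circ$.
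\end{proof}

\section{An Axiomatization of Interactive Realizability}\label{axiomatization}

In this section we introduce a theory $\IR$ and prove our Main Theorem: \emph{a sentence is realizable if and only if it is provable in $\IR$}.

Atomic formulas, denoted by $Q$, are the pure terms of type $\Bool$. Formulas are built from them by $\wedge,\vee,\to$ and quantifiers over pure types, and $\neg A$ is $A\to\False$. By Lemma \ref{separation}.1 this language includes that of \cite{AB}, up to replacing terms with terms having the same values. A formula is \emph{negative} if it has no $\vee,\exists$. It is \emph{arithmetical} if it has no oracles and its free and quantified variables have type $\Nat$. We formulate $\HA$ and $\PA$ with arithmetical formulas. Since the functions of $\T$ are provably recursive, these are definitional extensions of the usual theories.

\begin{defi}[Realizability]\label{realizability}
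The type $|A|$ is given by $|Q|=\State$ and
\begin{gather*}
|A\wedge B|=|A|\times|B|,\qquad|A\vee B|=\Bool\times(|A|\times|B|),\qquad|A\to B|=|A|\to|B|,\\
|\forall x^\sigma A|=\sigma\to|A|,\qquad|\exists x^\sigma A|=\sigma\times|A|.
\end{gather*}
Let $t,u$ range over closed terms of $\TC$ and $a$ over closed pure terms. For sentences we define:
\begin{enumerate}[(1)]
\item $t\Vvdash_SQ$ if $\den t_S=\emptyset$ implies $\den Q_S=\True$;
\item $t\Vvdash_SA\wedge B$ if $\pi_0t\Vvdash_SA$ and $\pi_1t\Vvdash_SB$;
\item $t\Vvdash_SA\vee B$ if $\den{p_0t}_S=\True$ and $p_1t\Vvdash_SA$, or $\den{p_0t}_S=\False$ and $p_2t\Vvdash_SB$;
\item $t\Vvdash_SA\to B$ if $tu\Vvdash_SB$ whenever $u\Vvdash_SA$;
\item $t\Vvdash_S\forall xA$ if $ta\Vvdash_SA[a/x]$ for all $a$;
\item $t\Vvdash_S\exists xA$ if $\pi_1t\Vvdash_SA[a/x]$ for some $a$ with $\den a_S=\den{\pi_0t}_S$.
\end{enumerate}
We write $t\Vvdash A$ if $t\Vvdash_SA$ for all states $S$, and then we call $A$ \emph{realizable}.
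\end{defi}

By induction on $A$, the relation $t\Vvdash_SA[a/x]$ depends only on the values of $t$ and $a$ at $S$. At type $\Nat$ we may thus take $a$ to be a numeral, so for first order formulas this is the relation of \cite{AB}. If $A$ is negative, $|A|$ is an evidence type. Let $\efq_A:\State\to|A|$ send $\xi$ to the dummy term with $\xi$ in place of $\emptyset$. By induction on $A$, if $\den u_S\ne\emptyset$ then $\efq_Au\Vvdash_SA$.

\begin{defi}[The Theory $\IR$]\hfill
\begin{enumerate}[(1)]
\item $\HA^\omega$ consists of intuitionistic logic, the induction schemes for $\Nat$ and $\Bool$, the axioms $(Q\Rightarrow_\Bool Q')\to(Q\to Q')$, and the following atomic axioms: those for equality and successor on $\Nat$, the boolean tautologies, and $Q\Rightarrow_\Bool Q'$ for convertible $Q,Q'$. Its classical version is $\PA^\omega$. Adding extensionality gives $\EHA$ and $\EPA$.
\item An atomic formula is \emph{valid} if it has value $\True$ in every state, whichever closed pure terms we substitute for its variables. $\Val$ is the set of valid atomic formulas, and $\Eq$ is the set of those without oracles.
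\item We consider the following schemes, where $P$ is a predicate and $N$ is a negative formula in which $x$ is not free:
\begin{align*}
\EM_1:\quad&\forall\vec x.\ \exists y\,P\vec xy\vee\forall y\,\neg_\Bool P\vec xy\\
\chi:\quad&P\vec xy\Rightarrow_\Bool X_P\vec x\\
\AC:\quad&\forall x^\sigma\exists y^\tau A\to\exists f^{\sigma\to\tau}\forall x^\sigma A[fx/y]\\
\IP:\quad&(N\to\exists x^\sigma B)\to\exists x^\sigma(N\to B).
\end{align*}
\item $\IR=\HA^\omega+\chi+\AC+\IP+\Val$.
\end{enumerate}
\end{defi}

In a fixed state the oracles are definable in $\T$. Hence membership in $\Eq$ just means that all instances by closed terms of $\T$ normalize to $\True$. By boolean induction, $\HA^\omega$ proves that atomic formulas are decidable, that boolean operations agree with the connectives, and that $A\vee B$ is equivalent to $\exists b^\Bool((b\to A)\wedge(\neg b\to B))$.

\begin{thm}[Extended Adequacy Theorem]\label{adequacy}
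Every sentence provable in $\IR$ is realizable.
\end{thm}

\begin{proof}
We assign a term to each natural deduction proof. The invariant is that, for each $S$, the term realizes the conclusion at $S$ once we substitute closed pure terms for the free individual variables and realizers at $S$ for the assumptions. As in \cite{AB}, we use abstraction and application for $\to,\forall$, pairs and projections for $\wedge,\exists$, tagged triples and $\ifn$ for $\vee$, and $R$ and $\ifn$ for the two induction schemes. These cases follow directly from clauses (2)--(6), since realizability depends only on values. Ex falso is realized by $\efq$, the axiom $(Q\Rightarrow_\Bool Q')\to(Q\to Q')$ by $\Cup$, and the formulas of $\Val$, which include the atomic axioms of $\HA^\omega$, by $\emptyset$. The term $\Add_P\vec xy$ is non-empty exactly when $\chi$ is false, so it realizes $\chi$.

$\AC$ is realized by $\lambda u.\langle\lambda x.\pi_0(ux),\lambda x.\pi_1(ux)\rangle$. Indeed, for closed $u$, Lemma \ref{separation}.1 provides the pure term with the value of $\lambda x.\pi_0(ux)$ which clause (6) requires.

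$\IP$ is realized by $\lambda u.\langle\pi_0(ud),\lambda\xi.\pi_1(u\xi)\rangle$. Assume $u\Vvdash_SN\to\exists xB$, and let $a$ be a closed pure term with the value of $\pi_0(ud)$. If $v\Vvdash_SN$, then $uv\Vvdash_S\exists xB$. By Lemma \ref{separation}.2, applied to $\lambda\xi.\pi_0(u\xi)$, we have $\den{\pi_0(uv)}_S=\den a_S$. Therefore $\pi_1(uv)\Vvdash_SB[a/x]$.
\end{proof}

For the converse, we let a realizer of $A$ play against an opponent who holds arbitrary guesses $Y$ for the Skolem functions of $A$. Whenever a guess is refuted, the opponent gives up by returning $\star$.

\begin{defi}[Opponents]
Fix a sentence $A$. For each occurrence of a subformula $B=\forall y\,C$ or $B=\exists y\,C$, with free variables $\vec x$, take a new variable $Y_B$ such that $y_B=Y_B\langle\vec x\rangle$ has the type of $y$ (the empty tuple is $0$). We regard the $Y_B$ as the components of one variable $Y$ of pure type. For each subformula $B$ we define a pure term $\widehat B:\Bool$. We put $\widehat Q=Q$, we translate connectives by boolean operations, and for $B=\forall y\,C$ or $B=\exists y\,C$ we put $\widehat B=\widehat C[y_B/y]$. We define $j_B:|B|$ and $k_B:|B|\to\State$ by
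\[\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
B&j_B&k_Bu\\\hline
Q&\ifn\;Q\;\emptyset\;\star&u\\
C\wedge D&\langle j_C,j_D\rangle&\ifn\;\widehat C\;(k_D(\pi_1u))\;(k_C(\pi_0u))\\
C\to D&\lambda u.\,\ifn\;\widehat C\;j_D\;(\efq_D(k_Cu))&k_D(u\,j_C)\\
\forall y\,C&\lambda y.\,j_C&k_C[y_B/y]\,(u\,y_B)\\
C\vee D&\ifn\;\widehat C\;\langle\True,j_C,d\rangle\;\langle\False,d,j_D\rangle&\ifn\;(p_0u)\;(k_C(p_1u))\;(k_D(p_2u))\\
\exists y\,C&\langle y_B,j_C[y_B/y]\rangle&(\lambda y.\,\ifn\;\widehat C\;{\star}\;(k_C(\pi_1u)))(\pi_0u)
\end{array}\]
\end{defi}

\begin{lem}[From a Realizer to an Equation]\label{equation}
If $t\Vvdash A$, then the atomic formula $\widehat A\vee_\Bool(k_At)^\circ$ is valid.
\end{lem}

\begin{proof}
Fix a state $S$ and a closed pure term for $Y$. Let $P=\lambda xy.\True$. As $S$ is finite, $\Add_Pn0$ has a non-empty value for some $n$; substitute this term for $\star$. We show that for every closed instance of a subformula $B$:
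\begin{enumerate}[(a)]
\item $j_B\Vvdash_SB$;
\item if $\den{\widehat B}_S=\False$ and $u\Vvdash_SB$, then $\den{k_Bu}_S\ne\emptyset$.
\end{enumerate}
We argue by induction on $B$. The atomic case holds by definition. Let $B=C\to D$. For (a), assume $u\Vvdash_SC$. If $\widehat C$ is true, $j_Bu$ has the value of $j_D$. If not, $k_Cu$ is non-empty and $\efq_D(k_Cu)\Vvdash_SD$. For (b), $\widehat D$ is false and $uj_C\Vvdash_SD$, so $k_D(uj_C)$ is non-empty.

In the other cases (a) is immediate from the induction hypothesis. For (b), either $k_Bu$ returns $\star$, which may happen in the case of $\exists$, or it applies $k_C$ to a realizer of an instance $C$ of an immediate subformula with $\widehat C$ false.

The lemma follows from (b) for $A$ and Lemma \ref{collapse}.
\end{proof}

If $Y$ consisted of true Skolem functions, this equation would imply $A$. But $\PA^\omega$ does not prove that they exist. The next lemma shows that finitely many correct values are enough.

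\begin{lem}[Finite Approximation]\label{approximation}
Let $A$ be a negative sentence and $c:|A|$ a closed separated term. Then $\PA^\omega+\chi$ proves
\[\neg A\to\exists Y.\ \neg\widehat A\wedge\neg(k_Ac)^\circ.\]
\end{lem}

\begin{proof}
We reason in $\PA^\omega+\chi$. Inductions on types, terms and formulas are external. Write $a\approx b$ for $\forall F^{\sigma\to\Bool}(Fa\to Fb)$. This is an equivalence relation, and by $\lambda$-abstraction it allows us to replace $a$ with $b$ in any formula. We do not use extensionality.

\emph{Step 1: conditions.} Let $B=\forall y\,C(\vec x,y)$ be a subformula of $A$, and identify a tuple $a$ with its components. Call $b$ \emph{right} for $a$ if $C(a,b)\to\forall y\,C(a,y)$. A \emph{condition} $p$ consists of an object $Z$ of the type of $Y$ and, for each such $B$, a finite list $L_B$, such that $Z_Ba$ is right for $a$ for all $a$ in $L_B$. A list is represented by a length and a function on $\Nat$. We write $Y\models p$ if $Y_Ba\approx Z_Ba$ for all $B$ and all $a$ in $L_B$, and $q\le p$ if $Y\models q$ always implies $Y\models p$. Conditions exist, since the lists may be empty, and each condition is satisfied by its own $Z$. We claim:
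\begin{quote}
(E)\quad For all $p,B,a$ there are $q\le p$ and $b$ right for $a$ such that $Y_Ba\approx b$ for all $Y\models q$.
\end{quote}
If $a\approx a'$ for some $a'$ in $L_B$, take $q=p$ and $b=Z_Ba$. Otherwise each member of $L_B$ is distinguished from $a$ by some boolean functional. By induction on the length of $L_B$, taking conjunctions, there is one $F$ which is true on $a$ and false on all members of $L_B$. By classical logic some $b$ is right for $a$. To get $q$, append $a$ to $L_B$ and replace $Z_B$ with $\lambda x.\,\ifn\,(Fx)\,b\,(Z_Bx)$.

We say that a formula holds \emph{generically} if for each $p$ there is $q\le p$ such that it holds for all $Y\models q$. The conjunction of two such formulas holds generically, and each of them holds for some $Y$.

\emph{Step 2: good families.} A \emph{family} of evidence type $\varepsilon$ is a function $f$ from the type of $Y$ to $\varepsilon^\circ$. We define the formula ``$f$ is \emph{good}'' by induction on $\varepsilon$:
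\begin{itemize}
\item at $\State$: generically $\neg fY$;
\item at $\varepsilon\times\varepsilon'$: both $\lambda Y.\pi_i(fY)$ are good;
\item at $\sigma\to\varepsilon$: $\lambda Y.fYa$ is good for all $a^\sigma$;
\item at $\varepsilon\to\varepsilon'$: $\lambda Y.fY(gY)$ is good for all good $g$.
\end{itemize}
Goodness is local:
\begin{quote}
(L)\quad If for each $p$ there are $q\le p$ and a good $f'$ with $fY\approx f'Y$ for all $Y\models q$, then $f$ is good.
\end{quote}
At $\State$, strengthen $q$ using the goodness of $f'$. At the other types, apply the same projection or argument to $f$ and $f'$, and use the induction hypothesis.

\emph{Step 3: separated terms.} Let $M$ be separated, not containing $Y$ or $\star$, with free evidence variables $\vec\xi$. We claim that, for all values of its pure variables and all good $\vec f$, the family $\lambda Y.M^\circ[\vec fY/\vec\xi\,]$ is good. We argue by induction on $M$. Variables, abstractions, applications, pairs and projections are handled by the definition, because the pure terms occurring in $M$ do not depend on $Y$. The collapse of $\emptyset$ is false, and so is that of $\Add_P\vec a$, by $\chi$. For $\Cup$ we take the conjunction of two generic properties. For $\ifn\,a\,M_1M_2$ we use cases on the value of $a$, and for $RM_1M_2\,a$ induction on it. In particular the constant families $c^\circ$ and $\efq_D^\circ$, for negative $D$, are good.

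\emph{Step 4: the opponent.} We prove, by induction on the subformula $B$ and for all values of its free variables:
\begin{enumerate}[(i)]
\item generically $\widehat B\leftrightarrow B$;
\item if $B$, then $\lambda Y.j_B^\circ$ is good;
\item if $\neg B$, then $\lambda Y.k_B^\circ$ is good.
\end{enumerate}
The atomic case is immediate, as is (i) for the connectives. Below, $f$ is an arbitrary good family, and we omit $\lambda Y$.

Let $B=C\wedge D$. Then (ii) holds componentwise. Assume $\neg B$. If $C$ holds, then $\neg D$, and by (i) $k_B^\circ(fY)$ generically agrees with the good family $k_D^\circ(\pi_1(fY))$. Otherwise it generically agrees with the good family $k_C^\circ(\pi_0(fY))$. Apply (L).

Let $B=C\to D$. Assume $B$. If $C$ holds, so does $D$, and $j_B^\circ(fY)$ generically agrees with the good family $j_D^\circ$. Otherwise it generically agrees with $\efq_D^\circ(k_C^\circ(fY))$, which is good by (iii) for $C$. Again apply (L). If instead $\neg B$, then $j_C^\circ$ and $k_D^\circ$ are good, hence so is $k_D^\circ(fYj_C^\circ)$.

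Let $B=\forall y\,C$. Then (ii) follows from (ii) for all instances of $C$. Given $p$, apply (E) to $a=\langle\vec x\rangle$. We get $q\le p$ and $b$ such that $B\leftrightarrow C[b/y]$, and $y_B\approx b$ for all $Y\models q$. So (i) follows from (i) for $C[b/y]$. If $\neg B$, then for $Y\models q$ the family $k_B^\circ(fY)$ agrees with the good family $k_C^\circ[b/y](fYb)$, and (L) gives (iii).

Finally, assume $\neg A$. By (i), (iii) and Step 3, both $\neg\widehat A$ and $\neg k_A^\circ c^\circ$ hold generically. Hence they hold together for some $Y$.
\end{proof}

We can now prove the Main Theorem.

\begin{thm}[Completeness Theorem]\label{completeness}\hfill
\begin{enumerate}[\em(1)]
\item A sentence is realizable if and only if it is provable in $\IR$.
\item A sentence without oracles is realizable if and only if it is provable, without oracles, in $\HA^\omega+\EM_1+\AC+\IP+\Eq$.
\end{enumerate}
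\end{thm}

\begin{proof}
(1) One direction is Theorem \ref{adequacy}. For the other, assume first that $A$ is negative and $c\Vvdash A$. By Lemma \ref{separation}.3 we may take $c$ separated. By Lemma \ref{equation}, $\widehat A\vee_\Bool(k_Ac)^\circ$ is in $\Val$. By Lemma \ref{approximation}, $\PA^\omega+\chi+\Val\vdash A$. Atomic formulas are decidable and the axioms $\chi,\Val$ are atomic, so the G\"odel--Gentzen translation gives $\HA^\omega+\chi+\Val\vdash A$.

In $\HA^\omega+\AC+\IP$ every formula is equivalent to some $\exists x\,N$ with $N$ negative \cite[\S 3.4]{Troelstra}. To recall why: existential quantifiers are merged by pairing, $\vee$ is reduced to $\exists$, $\forall$ is handled by $\AC$, and for negative $N,N'$ the schemes $\IP$ and $\AC$ give
\[(\exists x\,N\to\exists y\,N')\leftrightarrow\forall x\exists y(N\to N')\leftrightarrow\exists f\forall x(N\to N'[fx/y]).\]
Now let $A$ be any realizable sentence and $\exists x\,N$ its normal form. By Theorem \ref{adequacy}, $A\to\exists x\,N$ is realizable, so $t\Vvdash\exists x\,N$ for some $t$. By Lemma \ref{separation}.1, one closed pure term $a$ has the value of $\pi_0t$ in all states. Then $\pi_1t\Vvdash N[a/x]$. By the negative case $\IR$ proves $N[a/x]$, and hence $A$.

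(2) $\EM_1$ follows from $\chi$ and the valid formula $X_P\vec x\Rightarrow_\Bool P\vec x(\Phi_P\vec x)$, so the theory is contained in $\IR$. Conversely, take a proof in $\IR$ of a sentence without oracles. For each $P$ whose oracles occur in the proof, $\EM_1$ and $\AC$ provide a function $h_P$ with $\forall\vec xy(P\vec xy\to P\vec x(h_P\vec x))$. Throughout the proof make the replacement
\begin{equation}\label{replace}
X_P:=\lambda\vec x.\,P\vec x(h_P\vec x),\qquad\Phi_P:=\lambda\vec x.\,\ifn\;(P\vec x(h_P\vec x))\;(h_P\vec x)\;0.
\end{equation}
The axioms $\chi$ become provable, and the schemes of $\HA^\omega+\AC+\IP$ are preserved. It remains to see that a formula $Q$ of $\Val$ becomes a formula of $\Eq$. Substitute closed terms of $\T$ for all variables, including the $h_P$. The value of the result is that of a closed instance of $Q$, with the oracles read from the possibly infinite set of all atoms of the form $\langle P,\vec n,h_P\vec n\rangle$. The evaluation terminates and consults finitely many oracle values (see the proof of the Stability Theorem in \cite{AB}). So the same value is obtained in a finite state, where it is $\True$.
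\end{proof}

The same opponents show that, at first order, realizability stays within classical Arithmetic. Here we follow the argument of \cite{AZ}.

\begin{prop}\label{truth}
Every realizable arithmetical sentence is provable in $\PA+\Pi$, and hence true.
\end{prop}

\begin{proof}
Let $t\Vvdash A$. Apply the replacement \eqref{replace} to the formula of Lemma \ref{equation}. We obtain $Q(Y,\vec h)\in\Eq$, whose variables range over numerical functions. Its restriction to functions of finite support is a sentence of $\Pi$. Closed terms of $\T$ of type $(\Nat\to\Nat)\to\Nat$ are provably continuous \cite[\S 2.7]{Troelstra}, so in $\EPA$ this sentence implies $\forall Y\vec h\,Q$.

Add to $\EPA$ the existence of Skolem functions $h_P$, and of functions $Y_B$ which return a witness for an existential $B$, and a counterexample to a universal $B$, whenever there is one. This theory is conservative over $\PA$: interpret it in the hereditarily effective operations relative to a suitable arithmetical oracle. In it, call an object of type $\rho^\circ$ \emph{silent} as follows. At $\rho=\Nat,\Bool$ all objects are silent, and at $\rho=\State$ only $\False$ is. A pair is silent if its components are, and a function is silent if it preserves silence. By the choice of $h_P$ all collapsed constants are silent, hence so is $t^\circ$. By induction on $B$, reading the table, $\widehat B\leftrightarrow B$, the term $j_B^\circ$ is silent if $B$, and $k_B^\circ$ is silent if $\neg B$: under these hypotheses the two branches returning $\star$ are not taken. Thus $\neg A$ contradicts $Q(Y,\vec h)$.
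\end{proof}

\begin{cor}\label{sigma}
The set of realizable arithmetical sentences is $\Sigma^0_2$-complete.
\end{cor}

\begin{proof}
$\Eq$ is a $\Pi^0_1$ set, so by Theorem \ref{completeness} realizability is $\Sigma^0_2$. A true arithmetical sentence $\exists x\forall y\,Q$ is realized by some $\langle n,\lambda y.\emptyset\rangle$, and a false one is not realizable by Proposition \ref{truth}.
\end{proof}

\section{A Counterexample to First Order Completeness}\label{failure}

Let $\IP_\neg$ be the first order scheme $(\neg A\to\exists x\,B)\to\exists x(\neg A\to B)$, with $x$ not free in $A$. By Goodman's theorem, $\HA^\omega+\AC$ is conservative over $\HA$. This suggests that the arithmetical part of $\IR$ could be $\HA+\EM_1+\IP_\neg+\Pi$. In this section we show that it is strictly larger. We need a version of Kripke's flexible formulas \cite{Kripke}.

\begin{lem}\label{flexible}
There is a negative arithmetical formula $\theta(z)$ such that $\HA$ proves $\theta(z)\wedge\theta(z')\to z=z'$, and for each $m\in\NN$ there is a model $W_m$ of $\PA+\Pi+\theta(m)$.
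\end{lem}

\begin{proof}
We use the diagonal lemma. Let $\mathrm{Pr}(p,m)$ be a $\Pi^0_1$-formula saying that $p$ codes a proof in $\PA$ of $\pi\to\neg\theta(m)$, where $\pi$ is a true $\Pi^0_1$-sentence. Here $p$ determines $m$, and $m\le p$. Let $\theta(z)$ say that $\mathrm{Pr}(p,z)$ holds for some $p$ such that $\mathrm{Pr}(p',m')$ fails for all $p',m'<p$. Then $\PA$ proves that at most one $z$ satisfies $\theta$.

Suppose that $\PA+\Pi$ refutes some $\theta(m)$, and choose $p,m$ with $\mathrm{Pr}(p,m)$ true and $p$ least. Since $\PA+\Pi$ decides correctly all closed instances of $\mathrm{Pr}$, it proves $\theta(m)$. It also proves $\neg\theta(m)$, which is impossible for a true theory. So the models $W_m$ exist. Finally, replace $\theta$ with its negative translation.
\end{proof}

For $I\subseteq\{0,1,2,3\}$ we define negative formulas
\[U(x)=\neg\forall z(\theta(z)\to\lfloor z/4\rfloor\ne x),\qquad D_I=\forall z(\theta(z)\to z\bmod4\in I).\]
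$\HA$ proves that at most one $x$ satisfies $U(x)$. Put $U=\exists x\,U(x)$ and $E=D_{01}\vee D_{23}$, and let $K$ be the sentence
\begin{multline*}
(U\to E\vee D_{12})\wedge\bigl((U\to E)\to D_{013}\vee D_{023}\bigr)\\
\to\ (U\to D_{12}\vee D_{013})\vee(U\to D_{12}\vee D_{023}).
\end{multline*}

\begin{thm}\label{counter}
$K$ is realizable, but it is not provable in $\HA+\EM_1+\IP_\neg+\Pi$.
\end{thm}

\begin{proof}
For realizability it is enough to prove $K$ in $\HA^\omega+\AC+\IP$. From the first premise, $\IP$ and $\AC$ give $\alpha:\Nat\to\Bool$ such that
\[\forall x.\ U(x)\to(\alpha x\to E)\wedge(\neg\alpha x\to D_{12}).\]
The negative formula $N=\forall x(U(x)\to\alpha x)$ implies $U\to E$. By the second premise and $\IP$, we have $N\to D_{013}$ or $N\to D_{023}$. Now assume $U(x)$. If $\neg\alpha x$ then $D_{12}$, and if $\alpha x$ then $N$, by uniqueness of $x$. So $U\to D_{12}\vee N$, and the conclusion follows.

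For unprovability we build a Kripke model. Fix a non-principal ultrafilter on $\NN$. Let $\NN^*$ be the ultrapower of $\NN$ and, for $i<4$, let $M_i$ be the ultraproduct of $(W_{4n+i})_{n\in\NN}$. Since $W_m\models\Pi$, the embedding $\NN\to W_m$ is $\Sigma^0_1$-elementary. By \L o\'s's theorem, so are the embeddings $\NN\to\NN^*\to M_i$. The nodes, with $I$ always non-empty, are:
\begin{itemize}
\item $(I,0)$ for $I\subseteq\{0,1,2,3\}$, carrying $\NN$;
\item $(I,1)$ for $I$ contained in $\{0,1\}$, in $\{1,2\}$ or in $\{2,3\}$, carrying $\NN^*$;
\item the leaves $(\{i\},2)$, carrying $M_i$.
\end{itemize}
We put $(I,l)\le(J,l')$ if $I\supseteq J$ and $l\le l'$. A node $(I,l)$ forces a negation if and only if it holds in $M_i$ for all $i\in I$. The same goes for negative formulas, since atomic formulas are decidable.

The model forces $\Pi$, which includes the basic axioms of $\HA$. It forces $\EM_1$ because the embeddings are $\Sigma^0_1$-elementary. For $\IP_\neg$, assume that $(I,l)$ forces $\neg A\to\exists x\,B$, and let $J=\{i\in I\mid M_i\models\neg A\}$. If $J$ is empty, any $x$ will do. Otherwise $(J,l)$ is the least node above $(I,l)$ which forces $\neg A$. It forces $B$ for some $x$, and this $x$ belongs to the domain of $(I,l)$, as required.

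For induction, it is enough to check that a node forcing $A(0)$ and $\forall x(A(x)\to A(x+1))$ forces $A(a)$ for all $a$ in its own domain. This is clear at level $0$, and at the leaves, which are models of $\PA$. The frame is finite, so forcing at a node of level $1$ is first order definable in the many-sorted structure $(\NN^*,M_0,\ldots,M_3)$ with its embeddings. This structure is the ultraproduct of the structures $(\NN,W_{4n},\ldots,W_{4n+3})$. Hence it satisfies induction over its first sort for all formulas.

Let $\nu\in\NN^*\setminus\NN$ be the class of the identity function. In $M_i$, the only element satisfying $\theta$ is $4\nu+i$, and the only one satisfying $U(x)$ is $\nu$. Therefore $(I,l)$ forces $U$ if and only if $l\ge1$, and it forces $D_J$ if and only if $I\subseteq J$.

It follows that the root $(\{0,1,2,3\},0)$ forces $U\to E\vee D_{12}$. The node $(\{1,2\},1)$ forces $U$ and does not force $E$. So if $(I,l)$ forces $U\to E$, then $I$ omits $2$ or $1$, and the node forces $D_{013}\vee D_{023}$. Thus the root forces both premises of $K$. It does not force the first disjunct of the conclusion, because of $(\{2,3\},1)$, nor the second, because of $(\{0,1\},1)$.
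\end{proof}

\section{A Notion of Realizability Complete for $\HA+\EM_1$}\label{assertions}

The realizer of $\IP$ applies a realizer of an implication to a dummy argument, which need not realize the premise, and it is never found out. In this section we allow programs to check their arguments. All formulas to be realized are now arithmetical.

\begin{defi}[Realizability with Assertions]
$\TA$ is $\TC$ with a new constant $\assert:\State\to\Bool$. We interpret it in the full type structure over the three ground sets, each enlarged with an element $\err$. At higher types, $\err$ is the pair $\langle\err,\err\rangle$ or the constant function $\err$. The value of $\assert\,u$ is $\True$ if $u$ is a non-empty state, and $\err$ otherwise. Successor, $\Cup$, $X_P$, $\Phi_P$ and $\Add_P$ return $\err$ if some argument is $\err$, and $\ifn\,\err\,u\,v=R\,u\,v\,\err=\err$. In all other cases the constants obey their former equations.

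We define $t\VA_SA$ and $t\VA A$ as in Definition \ref{realizability}, with $t,u$ ranging over closed terms of $\TA$ and $a$ over numerals. In clause (1) we also require $\den t_S\ne\err$.
\end{defi}

A closed term of $\TC$ of ground type keeps its value, by the logical relation which is equality on elements other than $\err$. So, for terms of $\TC$ and formulas without implication, $\VA$ and $\Vvdash$ coincide.

\begin{lem}\label{adequacy2}
If $\HA+\EM_1+\Pi$ proves the sentence $A$, then $t\VA A$ for some $t\in\TC$.
\end{lem}

\begin{proof}
We use the term assignment of \cite{AB}, and $\lambda\vec x.\emptyset$ for the sentences of $\Pi$. Logic and induction are verified as in Theorem \ref{adequacy}. The equations for $\ifn$ and $R$ are needed only at booleans and numerals, and $\Cup$ is applied only to atomic realizers, whose values are states. $\EM_1$ is realized by
\[\lambda\vec x.\langle X_P\vec x,\ \langle\Phi_P\vec x,\emptyset\rangle,\ \lambda y.\Add_P\vec xy\rangle.\]
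Indeed, if $X_P\vec n$ is true then $\Phi_P\vec n$ is a witness, and if it is false then $\Add_P\vec nm$ is a state, non-empty whenever $P\vec nm$ holds.
\end{proof}

For the converse, fix a sentence $A$ and a closed term $t:|A|$ of $\TA$. We define a family of finite tests for $t$.

\begin{defi}[Tables and Tests]
A \emph{question} is either a pair $(B,\vec n)$, where $B$ is a disjunctive or existential subformula of $A$ and $\vec n$ are values for its free variables, or a pair $(P,\vec n)$, where one of $X_P,\Phi_P,\Add_P$ occurs in $t$. A \emph{table} $z$ is a finite map from questions to numbers, read as $0$ outside its domain, together with a number $|z|$. We write $z\sqsupseteq p$ if the map $z$ extends the map $p$ and $|z|\ge|p|$. Let $S_z$ be the state consisting of the triples $\langle P,\vec n,m\rangle$ such that $z$ has the entry $(P,\vec n)\mapsto m$ and $P\vec nm=\True$. Let $\star$ now abbreviate $\Add_{P_0}\vec0$, where $P_0$ is a constantly true predicate occurring in no question. It has the same non-empty value in all $S_z$.

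We write $a\then u$ for $\ifn\,a\,u\,u$ if $a:\Bool$, and for $Ru(\lambda xv.u)a$, with $x,v$ fresh, if $a:\Nat$. Its value is $\err$ if that of $a$ is, and otherwise is that of $u$. For each table $z$ and each subformula $B$ with free variables $\vec x$, we define an \emph{argument} $g_B:|B|$ and a \emph{test} $T_B:|B|\to\Bool$. Below, $m$ is a term of $\T$ computing $z(B,\vec x)$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
B&g_B&T_Bu\\\hline
Q&\ifn\;Q\;\emptyset\;\star&\ifn\;Q\;\True\;(\assert\,u)\\
C\wedge D&\langle g_C,g_D\rangle&T_C(\pi_0u)\then T_D(\pi_1u)\\
C\to D&\lambda u.\ T_Cu\then g_D&T_D(u\,g_C)\\
\forall y\,C&\lambda y.\ y\then g_C&T_C[0/y](u0)\then\cdots\then T_C[|z|/y](u|z|)\\
C\vee D&\ifn\,(m=0)\,\langle\True,g_C,d\rangle\,\langle\False,d,g_D\rangle&\ifn\;(p_0u)\;(T_C(p_1u))\;(T_D(p_2u))\\
\exists y\,C&\langle m,g_C[m/y]\rangle&\pi_0u\then T_C[\pi_0u/y](\pi_1u)
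\end{array}\]
$\Test(t,A)$ is the statement: for all tables $z$, $\den{T_At}_{S_z}\ne\err$.
\end{defi}

Code tables and the three enlarged ground sets by numbers. For fixed $t$ and $A$, the values of $t,g_B,T_B$ at $S_z$ then become functionals of $\T$ in $z$ and $\vec x$, which satisfy their defining equations provably in $\EHA$. In particular $\Test(t,A)$ is a $\Pi^0_1$-sentence.

\begin{lem}\label{tests}
If $t\VA A$, then $\Test(t,A)$ is true.
\end{lem}

\begin{proof}
Fix $z$. We show by induction on $B$, for all numerical values of $\vec x$, that $g_B\VA_{S_z}B$, and that $u\VA_{S_z}B$ implies $T_Bu\ne\err$. Let $B=C\to D$. If $u$ realizes $C$, then $T_Cu\ne\err$, so $g_Bu$ has the value of $g_D$, which realizes $D$. If $u$ realizes $B$, then $ug_C$ realizes $D$, so $T_D(ug_C)\ne\err$. The other cases are read directly from the definitions.
\end{proof}

\begin{lem}[From Tests to Proofs]\label{reflection}
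$\HA+\EM_1\vdash\Test(t,A)\to A$.
\end{lem}

\begin{proof}
We reason intuitionistically in $\EHA+\EM_1$. This is enough, since the interpretation of $\EHA$ in the hereditarily effective operations is definable in $\HA$ and preserves arithmetical formulas up to equivalence \cite[\S 2.4]{Troelstra}.

Call a table \emph{correct} if each of its entries, with answer $m$, satisfies the corresponding condition:
\begin{itemize}
\item for $(C\vee D,\vec n)$: $C(\vec n)$ if $m=0$, and $D(\vec n)$ if $m\ne0$;
\item for $(\exists y\,C,\vec n)$: $C(\vec n,m)$;
\item for $(P,\vec n)$: $\forall y(P\vec ny\to P\vec nm)$.
\end{itemize}
Only finitely many formulas and predicates are involved, so correctness is an arithmetical formula. A property holds \emph{on $p$} if it holds for all tables $z\sqsupseteq p$, correct or not.

A \emph{family} is now a function from tables to values of a given type. Operations on families are performed pointwise. A family $f$ of ground type is \emph{sound} if for every correct $p$ on which $f\ne\err$ there is a correct $q\sqsupseteq p$ on which $f$ is constant, with value $\emptyset$ if the type is $\State$. A family of pairs is sound if both components are. A family of functions is sound if it sends sound families to sound families.

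\emph{Step 1: locality.} We claim:
\begin{quote}
(L$'$)\quad Assume that for every correct $p$ on which $f\ne\err$ there are a correct $q\sqsupseteq p$ and a sound $f'$ with $f=f'$ on $q$. Then $f$ is sound.
\end{quote}
At ground types, $f'\ne\err$ on $q$, and we extend $q$ by the soundness of $f'$. At arrow types, let $h$ be sound and let $fh\ne\err$ on a correct $p$. Then $f\ne\err$ on $p$, so $fh$ agrees with a sound $f'h$ on some correct $q\sqsupseteq p$, and the induction hypothesis applies. Products are treated in the same way. As a special case we get:
\begin{quote}
(S)\quad Let $h$ be a sound family of ground type, and assume $F(z,\err)=\err$ for all $z$. Assume that $z\mapsto F(z,v)$ is sound for all $v\ne\err$; if the type of $h$ is $\State$, we ask this only for $v=\emptyset$. Then $z\mapsto F(z,hz)$ is sound.
\end{quote}
Indeed, if this family is different from $\err$ on a correct $p$, so is $h$, and then $h$ has such a constant value $v$ on some correct $q\sqsupseteq p$.

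\emph{Step 2: the family $z\mapsto\den t_{S_z}$ is sound.} Soundness is a logical predicate, so by the usual induction on terms it is enough to consider the constants. A constant family is sound if its value is a number, a boolean, $\emptyset$ or $\err$. By (S), this settles successor, $\Cup$ and $\assert$. For $\ifn$, apply (S) to the first argument. For $R$, apply (S) to the last argument, and use induction on its value.

For $X_P,\Phi_P,\Add_P$, by (S) we may fix numerical arguments $\vec n,y$. Let $p$ be correct. If $p$ does not answer $(P,\vec n)$, then $\EM_1$ provides a correct answer, and we add it. On the resulting table $X_P\vec n$ and $\Phi_P\vec n$ are constant. Moreover $\Add_P\vec ny=\emptyset$, because if $P\vec ny$ holds then the answer is a witness, and its atom is in $S_z$. This is our only use of $\EM_1$. The same argument shows that dummy terms are sound.

\emph{Step 3: arguments and tests.} We prove, by induction on $B$ and for all values of its free variables:
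\begin{enumerate}[(a)]
\item if $B$, then $g_B$ is sound;
\item if $f$ is sound, $p$ is correct and $T_Bf\ne\err$ on $p$, then $B$.
\end{enumerate}

Let $B$ be atomic. If it is true, $g_B$ is constantly $\emptyset$. For (b), if $B$ were false, $f$ would be a non-empty state on $p$. But soundness gives some $q\sqsupseteq p$ with $fq=\emptyset$. As $B$ is decidable, it is true. The case of $\wedge$ holds componentwise.

Let $B=C\to D$. For (a), assume $B$, let $f$ be sound, and let $g_Bf\ne\err$ on a correct $p$. Then $T_Cf\ne\err$ on $p$. By (b) for $C$ we get $C$, hence $D$, so $g_D$ is sound. Since $g_Bf=g_D$ on $p$, (L$'$) shows that $g_Bf$ is sound. For (b), assume $C$. Then $g_C$ is sound, so $fg_C$ is sound, and (b) for $D$ gives $D$.

Let $B=\forall y\,C$. Then (a) follows from (S) and (a) for all instances of $C$. For (b), given $y$, increase $|p|$ until $|p|\ge y$. The table stays correct, $fy$ is sound, and $T_C(fy)\ne\err$ on the new table. Hence $C(y)$.

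Let $B$ be $C\vee D$ or $\exists y\,C$. For (a), assume $B$. Any correct $p$ which does not answer the question $(B,\vec x)$ may be extended with a correct answer. On a correct table answering this question, $g_B$ consists of a constant tag or witness, the argument for a formula which holds, and possibly a dummy. This is a sound family, so (L$'$) applies. For (b), the tag $p_0f$, or the witness $\pi_0f$, is sound and different from $\err$ on $p$. So it is constant on some correct $q\sqsupseteq p$. By (b) at $q$, the disjunct or the instance which it selects holds.

Finally, the empty table is correct, and $\Test(t,A)$ says that $T_At\ne\err$ on it. Step 2 and (b) give $A$.
\end{proof}

\begin{thm}[Completeness Theorem for $\HA+\EM_1$]\label{second}
For every arithmetical sentence $A$ the following are equivalent:
\begin{enumerate}[\em(1)]
\item $\HA+\EM_1+\Pi\vdash A$;
\item $t\VA A$ for some $t\in\TC$;
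\item $t\VA A$ for some $t\in\TA$.
\end{enumerate}
Moreover, $\HA+\EM_1\vdash A$ if and only if $\HA\vdash\Test(t,A)$ for some $t\in\TC$.
\end{thm}

\begin{proof}
By Lemma \ref{adequacy2}, (1) implies (2), which trivially implies (3). By Lemmas \ref{tests} and \ref{reflection}, (3) implies (1).

In the last statement, the implication from right to left is Lemma \ref{reflection}. For the other, fix a proof of $A$ in $\HA+\EM_1$ and its term $t$. About the range of $u$ in the clause for implication, the proofs of Lemmas \ref{adequacy2} and \ref{tests} use only closure under term formation. Let $u$ range instead over all objects of the coded type. Then realizability of each fixed formula at $S_z$ is a formula of $\EHA$. The two proofs are inductions on a fixed derivation and on a fixed formula, and they distinguish only decidable cases. So they yield a proof of $\Test(t,A)$ in $\EHA$, and hence in $\HA$.
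\end{proof}

\section{Conclusion and further works}\label{conclusion}

Theorem \ref{completeness} turns the Adequacy Theorem of \cite{AB} into an equivalence: no further axiom can be added to $\IR$ without losing realizability. It also explains the distance between realizability and $\HA+\EM_1$. Witnesses are total and cannot depend on what is being learned, and this validates Independence of Premise together with Choice. By Theorem \ref{second}, once a program may refuse an argument which fails to produce a counterexample, only the true $\Pi^0_1$-sentences remain.

Some questions are left open. We do not know a natural first order axiomatization of the arithmetical part of $\IR$; by Theorem \ref{counter} it must go beyond $\IP_\neg$. Nor do we know whether, for arithmetical conclusions, $\Eq$ can be replaced with $\Pi$ and the quantifier-free rule of extensionality. Finally, the calculi of \cite{APA,AZ} have operations which read numbers from an update. Lemma \ref{separation} fails for them, and Theorem \ref{completeness} says nothing about their realizable sentences. It would be interesting to extend Theorem \ref{second} to the learning by levels used there, and so to obtain a complete semantics for each $\HA+\EM_n$.

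\begin{thebibliography}{99}

\bibitem{AThesis} F. Aschieri, \emph{Learning, Realizability and Games in Classical Arithmetic}, Ph.D. thesis, 2011, arXiv:1012.4992.

\bibitem{APA} F. Aschieri, \emph{Interactive Realizability for Classical Peano Arithmetic with Skolem Axioms}, Proceedings of CSL 2012, LIPIcs 16 (2012).

\bibitem{AHAS} F. Aschieri, \emph{Interactive Realizability for second-order Heyting Arithmetic with EM1 and SK1}, Mathematical Structures in Computer Science 24 (2014).

\bibitem{AB} F. Aschieri, S. Berardi, \emph{Interactive Learning-Based Realizability for Heyting Arithmetic with $\EM_1$}, Logical Methods in Computer Science 6 (3:19), 1--22 (2010).

\bibitem{ABF} F. Aschieri, S. Berardi, \emph{A New Use of Friedman's Translation: Interactive Realizability}, in: Logic, Construction, Computation, Ontos (2012).

\bibitem{AZ} F. Aschieri, M. Zorzi, \emph{Interactive Realizability and the elimination of Skolem functions in Peano Arithmetic}, 2012, arXiv:1210.3114.

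\bibitem{Avigad} J. Avigad, \emph{Eliminating definitions and Skolem functions in first-order logic}, ACM Transactions on Computational Logic 4, 402--415 (2003).

\bibitem{BasTer} M. Basaldella, K. Terui, \emph{On the meaning of logical completeness}, Logical Methods in Computer Science 6 (4) (2010).

\bibitem{Beeson} M. Beeson, \emph{Goodman's theorem and beyond}, Pacific Journal of Mathematics 84, 1--16 (1979).

\bibitem{BT} S. Berardi, M. Tatsuta, \emph{Games with Sequential Backtracking and Complete Game Semantics for Subclassical Logics}, Proceedings of TLCA 2013.

\bibitem{BY} S. Berardi, Y. Yamagata, \emph{A sequent calculus for Limit Computable Mathematics}, Annals of Pure and Applied Logic 153 (2008).

\bibitem{BO} U. Berger, P. Oliva, \emph{Uniform Realizability Interpretations}, 2026, arXiv:2603.04009.

\bibitem{BS} U. Berger, H. Schwichtenberg, \emph{An inverse of the evaluation functional for typed $\lambda$-calculus}, Proceedings of LICS 1991, 203--211.

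\bibitem{Coquand} T. Coquand, \emph{Two Remarks about Game Semantics of Classical Logic}, 2026, arXiv:2603.04012.

\bibitem{Frittaion} E. Frittaion, \emph{On Goodman realizability}, 2018, arXiv:1801.04968.

\bibitem{Goodman} N. D. Goodman, \emph{Relativized Realizability in Intuitionistic Arithmetic of All Finite Types}, Journal of Symbolic Logic 43, 23--44 (1978).

\bibitem{Kripke} S. Kripke, \emph{``Flexible'' predicates of formal number theory}, Proceedings of the American Mathematical Society 13, 647--650 (1962).

\bibitem{Troelstra} A. S. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Mathematics 344, Springer (1973).

\end{thebibliography}
\end{document}
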